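\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\DeclareMathOperator{\arccot}{arccot}

\title{A computer-free construction of a non-round\\
$\mathsf{O}(3)\times\mathsf{O}(10)$-invariant Einstein metric on $S^{12}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buttsworth and Hodgkinson showed that $S^{12}$ carries a non-round Einstein metric with
$\mathsf{O}(3)\times\mathsf{O}(10)$ symmetry. Their proof, and a later one by Wang, depend on
high-precision computer calculations. We give a proof that can be checked by hand. A tangency
condition selects a solution of the Einstein ODE which passes close to the cone solution. Sturm
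comparison with an explicitly solvable linear equation shows that this solution oscillates enough
for a shooting argument to apply.
\end{abstract}

\section{Introduction}

A Riemannian metric $g$ is \emph{Einstein} if $\mathrm{Ric}(g)=\lambda g$ for a constant $\lambda$;
see \cite{Besse} for background. Even on spheres, few general methods produce such metrics. One that
has been successful is to require invariance under a group whose generic orbits are hypersurfaces,
which turns the equation into a boundary value problem for ODEs. For the linear action of
$\mathsf{O}(d_1+1)\times\mathsf{O}(d_2+1)$ on $S^{d_1+d_2+1}$, with $d_1,d_2\ge2$, the following is known.
\begin{itemize}
\item B\"ohm \cite{Bohm} found infinitely many invariant Einstein metrics on each of $S^5,\dots,S^9$.
They come from the oscillation of solutions about a singular Einstein metric, the \emph{cone solution}.
\item Nienhaus and Wink \cite{NW} found three non-round examples on $S^{10}$ by estimating the angle
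through which solutions turn about the cone solution. Huang \cite{Huang} added a barrier argument to
their method and obtained a non-product Einstein metric on $S^3\times S^7$.
\item Buttsworth and Hodgkinson \cite{BH} found a non-round example on $S^{12}$. They perturb a
computer-generated approximate solution whose error is certified to be less than $10^{-350}$.
\item Wang \cite{Wang} replaced their analysis of the linearised matching problem by an intermediate
value argument, and found further examples on $S^{11}$, $S^{12}$ and $S^{13}$. The solutions to which
this argument is applied are again constructed, and their critical points counted, by computer.
\end{itemize}
This paper proves the main theorem of \cite{BH} without a computer.

\begin{thm}\label{main}
The sphere $S^{12}$ admits an $\mathsf{O}(3)\times\mathsf{O}(10)$-invariant Einstein metric which is not round.
\end{thm}

The proof uses no approximate solution and no numerical integration. It has four steps.
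\begin{enumerate}[label=(\Roman*)]
\item\label{s:ode} Write the Einstein equation as a polynomial system in three variables, in which the
solutions that are smooth at one singular orbit form a one-parameter family.
\item\label{s:shoot} Show that it suffices to find one member of the family for which the ratio of the
two warping functions has three critical points.
\item\label{s:sturm} Show that a member which comes close to the cone solution early enough, and at a
suitable angle, either has three critical points or is itself the metric we seek.
\item\label{s:touch} Show that these conditions are met by a member that is tangent to a certain plane.
\end{enumerate}
Steps \ref{s:ode} and \ref{s:shoot} are adapted from earlier work, although we prove what we need. The
variables are a modification of those of \cite{NW}, which use a time change from Chi \cite{Chi}.
Counting critical points goes back to B\"ohm \cite{Bohm}, and our version of the count, including the
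trapping region, is close to \cite[\S2]{Wang}. Angle comparison along the cone solution appears in
\cite{NW,Huang}, where it is applied to solutions arbitrarily close to the cone. The new ingredients
are the tangency argument of Step \ref{s:touch}, which finds a suitable solution without computing its
initial condition, and the estimates of Step \ref{s:sturm}, which hold at a definite distance from the
cone. The sections are arranged as follows:
\begin{itemize}
\item Section \ref{prelim} carries out Steps \ref{s:ode} and \ref{s:shoot};
\item Section \ref{criterion} carries out Step \ref{s:sturm}, deducing Theorem \ref{main} from an
assumption about one point of one solution, with the help of two inequalities proved in Appendix \ref{app};
\item Section \ref{construction} carries out Step \ref{s:touch}, which verifies that assumption.
\end{itemize}

\section{Geometric Preliminaries}\label{prelim}

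\subsection{The boundary value problem}
Consider the metric $g=dt^2+f_1(t)^2g_{S^2}+f_2(t)^2g_{S^9}$ on $(0,T)\times S^2\times S^9$, where
$g_{S^d}$ is the unit round metric. Write a dot for $d/dt$, and put $A_i=\dot f_i/f_i$ and
$H=2A_1+9A_2$. The equation $\mathrm{Ric}(g)=11g$ reads
\begin{equation}\label{einstein}
\dot A_1+HA_1=\frac1{f_1^2}-11,\qquad \dot A_2+HA_2=\frac8{f_2^2}-11,\qquad
\dot H+2A_1^2+9A_2^2=-11.
\end{equation}
The metric extends to a smooth $\mathsf{O}(3)\times\mathsf{O}(10)$-invariant metric on $S^{12}$ if
$f_1,f_2$ extend smoothly across the endpoints so that
\begin{equation}\label{smooth}
\begin{aligned}
&\text{about $t=0$:}&&\text{$f_1$ is odd, $\dot f_1(0)=1$, and $f_2$ is even and positive;}\\
&\text{about $t=T$:}&&\text{$f_2$ is odd, $\dot f_2(T)=-1$, and $f_1$ is even and positive.}
\end{aligned}
\end{equation}
These facts are standard; see \cite{Bohm,EW}.

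\subsection{A polynomial system}
Write a prime for $d/ds$, and consider the system
\begin{equation}\label{system}
x'=-2(1-2x)(1+9x)\,y,\qquad y'=Q\,(x-cy),\qquad c'=-(1-c^2)N,
\end{equation}
where, throughout the paper,
\[
Q=10-18y^2,\qquad N=1+18y^2,\qquad S=\sqrt{1-c^2}.
\]
The faces of the box $D=(-\frac19,\frac12)\times(-\frac{\sqrt5}3,\frac{\sqrt5}3)\times(-1,1)$ are
invariant. Hence trajectories in $D$ exist for all $s\in\mathbb R$, and along each of them $c$
decreases from $1$ to $-1$. The segment $x=y=0$ is a trajectory, namely the cone solution. On any
other trajectory $(x,y)\ne(0,0)$, so all zeros of $y$ are simple.

\begin{lem}\label{metric}
Every trajectory of \eqref{system} in $D$ gives a solution of \eqref{einstein} through
\[
dt=S\,ds,\qquad f_1=\frac{S}{\sqrt{Q(1+9x)}},\qquad f_2=\frac{\sqrt8\,S}{\sqrt{Q(1-2x)}}.
\]
Moreover $SA_1=c+9y$ and $SA_2=c-2y$, so that $(\ln(f_1/f_2))'=11y$.
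\end{lem}
\begin{proof}
We have $S'=cNS$ and $Q'=-36yQ(x-cy)$. These give $f_1'/f_1=c+9y$ and $f_2'/f_2=c-2y$, whence $SH=11c$.
For $A=(c+ky)/S$ with $k$ constant,
\[
S^2(\dot A+HA)=(c+ky)'+(11-N)c(c+ky)=Q(1+kx)-11S^2.
\]
The cases $k=9$ and $k=-2$ are the first two equations of \eqref{einstein}. The third follows from
$S^2\dot H=-11N$ and $S^2(2A_1^2+9A_2^2)=11c^2+198y^2$.
\end{proof}

Three fixed points of \eqref{system} will matter:
\[
P=(\tfrac12,\tfrac12,1),\qquad P_+=(-\tfrac19,\tfrac19,-1),\qquad P_-=(\tfrac12,-\tfrac12,-1).
\]
We use two classical facts about real-analytic vector fields. First, the local stable and unstable
manifolds of a hyperbolic zero are analytic \cite[Chapter 13]{CL}. Second, if the linear part at a zero
is a non-zero multiple of the identity, then an analytic change of coordinates tangent to the identity
makes the field linear (Poincar\'e's theorem \cite[Chapter 5]{Arnold}).

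In the coordinates $\alpha=\frac12-x$, $\beta=1-c$, $\eta=y-\frac12$, the linearisation at $P$ is
$\alpha'=11\alpha$, $\beta'=11\beta$, $\eta'=\frac{11}2(\frac\beta2-\alpha-\eta)$. The unstable manifold
is therefore a graph $\eta=\frac\beta6-\frac\alpha3+O(\alpha^2+\beta^2)$, and Poincar\'e's theorem applies
on it. It contains exactly one trajectory leaving $P$ in each tangent direction. So we obtain
trajectories $\gamma_\mu$, depending continuously on $\mu\ge0$, which are analytic in $e^{11s}$ near $P$
and satisfy
\begin{equation}\label{expansion}
(\alpha,\beta,\eta)=\left(1,\ \mu,\ \tfrac\mu6-\tfrac13\right)e^{11s}+O(e^{22s})\qquad(s\to-\infty),
\end{equation}
locally uniformly in $\mu$. The trajectory $\gamma_0$ lies in the face $c=1$. Up to time shifts, the
$\gamma_\mu$ with $\mu>0$ are precisely the trajectories in $D$ that leave $P$.

One of these is explicit. On the curve
\begin{equation}\label{round}
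x=\frac{113y^2-9}{7Q},\qquad 1-c=\frac{(1-2y)(1+9y)}{7y},\qquad \frac19<y<\frac12,
\end{equation}
each equation of \eqref{system} reduces to $7y'=-(1-4y^2)(81y^2-1)$. Thus \eqref{round} is a trajectory
$\gamma_{\mu_0}$ from $P$ to $P_+$, with $\mu_0>0$. It corresponds to the round metric.

\begin{lem}\label{closing}
If some $\gamma_\mu$ with $\mu>0$ converges to $P_+$, and $y$ has a zero along it, then Theorem \ref{main} holds.
\end{lem}
\begin{proof}
Put $\tau=e^{11s/2}$. Near $P$, the functions $x,y,c$ are analytic in $\tau^2$, and $1-2x$ and $1-c$
vanish to first order in $\tau^2$. So $S$, $f_1$ and $t=\int_{-\infty}^sS\,ds$ are odd analytic functions
of $\tau$ with simple zeros, while $f_2$ is even and positive. Also
$\dot f_1=(c+9y)/\sqrt{Q(1+9x)}\to1$. This is the first line of \eqref{smooth}.

At $P_+$, the linearisation multiplies both $x+\frac19$ and $1+c$ by $-\frac{22}9$, and its third
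eigenvalue is $\frac{88}9$. So Poincar\'e's theorem applies on the stable manifold. The trajectories in
that manifold tangent to the faces $x=-\frac19$ and $c=-1$ lie in these faces, so $\gamma_\mu$ is tangent
to neither. The same argument now applies with $\tau=e^{-11s/9}$, and
$\dot f_2=\sqrt8(c-2y)/\sqrt{Q(1-2x)}\to-1$. This is the second line of \eqref{smooth}.

If the resulting Einstein metric were round, its sectional curvatures $-\ddot f_i/f_i$ would equal $1$.
Then $f_1/f_2$ would be a multiple of $\tan t$, and $y$ would have no zero.
\end{proof}

\subsection{Shooting problem}
Let $\mathcal T=\{c<0,\ |cy|>\frac12\}$. In $\mathcal T\cap D$ we have $|x|<|cy|$, so $|y|$ and $|c|$ both
increase. Hence a trajectory in $D$ that enters $\mathcal T$ stays there, and $y$ has no further zeros.

\begin{lem}\label{limit}
Suppose that $\gamma_\mu$, with $\mu>0$, never enters $\mathcal T$, and that $y$ has finitely many zeros
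along it. Then $\gamma_\mu$ converges to $P_+$ or to $P_-$.
\end{lem}
\begin{proof}
Eventually $x$ is strictly monotone, so it has a limit $x_\infty$. Since $c\to-1$, we have
$\limsup|y|\le\frac12$, and so $Q\ge5$ eventually. The bounded function $y+x_\infty$ satisfies
$(y+x_\infty)'=Q\,(y+x_\infty+o(1))$, which forces $y\to-x_\infty$. Then $x'$ has a limit, which must be
zero, so $x_\infty\in\{-\frac19,0,\frac12\}$. If $x$ tended monotonically to $0$, then $x$ and $y$ would
eventually have the same sign. As $c<0$, this would make $|y|$ increase, contradicting $y\to0$.
\end{proof}

\begin{prop}\label{shooting}
If $y$ has at least three zeros along some $\gamma_\mu$ with $\mu>0$, then Theorem \ref{main} holds.
\end{prop}
\begin{proof}
The set $U$ of such $\mu$ is open, because the zeros are simple, and it does not contain $\mu_0$. Take a
boundary point $\mu>0$ of $U$, and $\mu_j\in U$ with $\mu_j\to\mu$. Along $\gamma_\mu$, the function $y$
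has $k\le2$ zeros. By \eqref{expansion} and continuous dependence, for each large $s$ the trajectory
$\gamma_{\mu_j}$ has exactly $k$ zeros on $(-\infty,s]$ once $j$ is large. So $\gamma_\mu$ cannot enter
the open set $\mathcal T$, and by Lemma \ref{limit} it converges to a point
$(x_\infty,-x_\infty,-1)\in\{P_+,P_-\}$.

Choose $s_j\to\infty$ so slowly that $\gamma_{\mu_j}(s_j)$ tends to this point, and that
$\gamma_{\mu_j}$ has exactly $k$ zeros up to time $s_j$. Let $\tilde s_j$ be its next zero. On
$[s_j,\tilde s_j]$, the coordinate $x$ moves towards the face $x=x_\infty$, and $c$ moves towards $-1$.
Hence $\gamma_{\mu_j}(\tilde s_j)\to(x_\infty,0,-1)$. On the trajectory through this last point, $x$ and $c$
are constant and $y'=Q(x_\infty+y)$ stays non-zero until the trajectory has entered $\mathcal T$. By
continuous dependence, $\tilde s_j$ is the last zero along $\gamma_{\mu_j}$ for large $j$.

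Therefore $k+1\ge3$, so $k=2$. Then $y$ is eventually positive along $\gamma_\mu$, the limit is $P_+$,
and Lemma \ref{closing} applies.
\end{proof}

\section{A Criterion for Existence}\label{criterion}

From now on it is convenient to replace $x$ by $v=x/(1+4x)$. Then
\begin{equation}\label{vsystem}
v'=-2ay,\qquad y'=Q(x-cy),\qquad\text{where}\quad a=1-v-30v^2,\quad x=\frac v{1-4v}.
\end{equation}
We also use the time variable $\sigma$ defined by $c=-\tanh\sigma$. Denoting $\sigma$-derivatives by
subscripts, we have $\sigma'=N$, $c_\sigma=-S^2$ and $(\ln S)_\sigma=c$. In this section we deduce Theorem
\ref{main} from the following statement, which is proved in Section \ref{construction}.

\begin{ass}\label{ass}
Some $\gamma_\mu$ with $\mu>0$ passes through a point at which
\[
\tfrac45\le c\le0.957,\qquad 0<y\le0.003,\qquad 0\le v\le y/6.
\]
\end{ass}

\subsection{Linear theory}
The linearisation of \eqref{vsystem} along the cone solution is $v_\sigma=-2y$, $y_\sigma=10(v-cy)$. To
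leave room for the non-linear terms, we compare with a system that rotates slightly more slowly:
\begin{equation}\label{linear}
\bar v_\sigma=-2a_0\bar y,\qquad \bar y_\sigma=10(b_0\bar v-c\bar y),\qquad
a_0=\tfrac{440}{441},\quad b_0=\tfrac{49}{50}.
\end{equation}
The polar angle $\bar\theta$ of $(\bar v,\bar y)$ satisfies $\bar\theta_\sigma=\Theta(c,\bar\theta)$, where
\[
\Theta(c,\theta)=2a_0\sin^2\theta-10c\sin\theta\cos\theta+10b_0\cos^2\theta.
\]
Below, $\arccot$ takes its values in $(0,\pi)$.

\begin{lem}\label{rotation}
The equation $\bar\theta_\sigma=\Theta(c,\bar\theta)$ has a solution with $\bar\theta<\arccot\frac16$ at
$c=\frac45$, and $\bar\theta>2\pi+\arccot(-0.84)$ at $c=-\frac45$.
\end{lem}
\begin{proof}
Put $\bar y=S^{-5}z$. Since $25-20a_0b_0=\frac{49}9$, the system \eqref{linear} is equivalent to
\begin{equation}\label{PT}
z_{\sigma\sigma}+\left(20S^2-\tfrac{49}9\right)z=0,\qquad
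b_0\bar v=S^{-5}\left(\tfrac c2z+\tfrac1{10}z_\sigma\right).
\end{equation}
The first equation has a P\"oschl--Teller potential \cite{PT} and elementary solutions. Indeed,
$e^{-7\sigma/3}p(c)$ solves it if $(1-c^2)p_{cc}+(\frac{14}3-2c)p_c+20p=0$, and this holds for
\[
p(c)=21c^4-49c^3+31c^2+\tfrac7{27}c-\tfrac{256}{81}.
\]
The equation is also invariant under $\sigma\mapsto-\sigma$. So, with $q=\frac73p+(1-c^2)p_c$, we may take
\[
z=e^{-7\sigma/3}p(c)-\tfrac49e^{7\sigma/3}p(-c),\qquad
z_\sigma=-e^{-7\sigma/3}q(c)-\tfrac49e^{7\sigma/3}q(-c).
\]
At $c=\pm\frac45$ we have $e^{2\sigma}=9^{\mp1}$. Rounded to the digits shown, the values we need are:
\begin{center}
\begin{tabular}{ccccc}
\toprule
$p(4/5)$&$p(-4/5)$&$q(4/5)$&$q(-4/5)$&$9^{7/3}$\\
\midrule
$0.40051$&$50.16170$&$0.49795$&$49.92962$&$168.487$\\
\bottomrule
\end{tabular}
\end{center}
They show that $z>0$ at both points, and that
\begin{align*}
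c=\tfrac45:&\qquad \frac{z_\sigma}z\approx-\frac{0.6297}{0.2682}>-2.36,\qquad\text{so}\quad
\frac{\bar v}{\bar y}>\frac{0.164}{0.98}>\frac16;\\
c=-\tfrac45:&\qquad \frac{z_\sigma}z\approx-\frac{87.22}{20.17}<-4.3,\qquad\text{so}\quad
\frac{\bar v}{\bar y}<-\frac{0.83}{0.98}<-0.84.
\end{align*}
Choose $\bar\theta\in(0,\arccot\frac16)$ at $c=\frac45$. The angle crosses multiples of $\pi$ only
upwards. At $c=0$ we have $z=\frac59p(0)<0$, so $\bar\theta>\pi$ from then on. At $c=-\frac45$, the angle
lies in $(\arccot(-0.84),\pi)$ modulo $2\pi$, and the claim follows.
\end{proof}

\subsection{Existence}
Let $\theta$ be a continuous polar angle of $(v,y)$. We measure the distance from the cone solution by
\[
V=y^2-5cvy+\tfrac{25}4v^2.
\]
Lemma \ref{pointwise} in the Appendix shows that wherever
\begin{equation}\label{small}
\sqrt V\le\tfrac1{80}\min\{S,\tfrac35\},
\end{equation}
we have
\begin{equation}\label{estimates}
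|v|\le0.005,\qquad V_\sigma\le\Big(-9c+\frac{|c|+1/6}S\Big)V,\qquad \theta_\sigma\ge\Theta(c,\theta).
\end{equation}

\begin{prop}\label{conditional}
Assumption \ref{ass} implies Theorem \ref{main}.
\end{prop}
\begin{proof}
We follow $\gamma_\mu$ from the given point. There $V\le y^2\le0.003^2$, and we may take
$\theta\in[\arccot\frac16,\frac\pi2]$.

\emph{Distance from the cone.} For $\frac45\le c\le0.957$ we have $S\ge0.29$. So \eqref{small} holds
strictly if $\sqrt V\le0.003$, and the coefficient of $V$ in \eqref{estimates} is negative. Hence
$\sqrt V\le0.003$ until $c=\frac45$. For $|c|\le\frac45$, condition \eqref{small} reads
$\sqrt V\le0.0075$. In this range the integral of $-9c\,d\sigma$, starting from $c=\frac45$, equals
$-9\ln(5S/3)\le0$, and
\[
\int_{|c|\le4/5}\frac{|c|+1/6}S\,d\sigma=\int_{-4/5}^{4/5}\frac{|c|+1/6}{(1-c^2)^{3/2}}\,dc
=\frac43+\frac49=\frac{16}9.
\]
So $\sqrt V\le0.003\,e^{8/9}<0.0074$ for as long as \eqref{small} holds. By continuity, \eqref{small}
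holds until $c=-\frac45$.

\emph{Rotation.} Since $\Theta(c,\arccot\frac16)>0$, we still have $\theta\ge\arccot\frac16$ at
$c=\frac45$. By \eqref{estimates}, Lemma \ref{rotation} and the comparison principle for scalar ODEs,
$\theta>2\pi+\arccot(-0.84)$ at $c=-\frac45$. In particular $y$ has vanished twice by then. If $y$ has a
third zero anywhere, Proposition \ref{shooting} finishes the proof. So suppose that it does not. Then
$y>0$ for all $c\le-\frac45$, and $v<-0.84y$ at $c=-\frac45$.

\emph{The end of the trajectory.} Put $X=-x$. For $c\le-\frac45$, this function is increasing and lies in
$(0,\frac19)$. Consider
\[
Z=\frac{5X}{4+9X}-y=\frac{5|v|}{4+25|v|}-y.
\]
At $c=-\frac45$ we have $Z>0$, because $|v|\le0.005$ and $5/4.125>1/0.84$. If $Z=0$ at a later time, then
$y'\le Q(y-X)=\frac15Qy(1-9X)$ there, and so
\[
Z'\ge y(1-9X)\left(\frac{40(1+2X)}{(4+9X)^2}-\frac Q5\right)=\frac{8y(1-9X)^2(1+X)}{(4+9X)^2}>0.
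\]
Hence $Z$ remains positive, which gives $0<y<\frac19$ for all large $s$. Thus $\gamma_\mu$ never enters
$\mathcal T$. By Lemma \ref{limit} it converges to $P_+$, and Lemma \ref{closing} applies.
\end{proof}

\section{Construction by Tangency}\label{construction}

It remains to verify Assumption \ref{ass}. We will see that $\gamma_0$ starts below the plane $y=3v$,
while the round trajectory stays above it. Between them lies a trajectory tangent to the plane, and the
tangency gives enough information to follow that trajectory towards the cone solution.

\subsection{The tangent trajectory}
Let $L=y-3v$. By \eqref{vsystem}, $L'=Qy(1-c)+G(v,y)$, where $G=Q(x-y)+6ay$. Evaluating $G$ at $v=y/3$
and writing $K=\partial G/\partial v$, we find
\begin{equation}\label{Lprime}
L'=Qy\big(1-c-f(y)\big)-\int_v^{y/3}K(u,y)\,du,
\end{equation}
where
\[
f(y)=\frac{(1-2y)^2(1-y)}{(3-4y)(5-9y^2)},\qquad K(u,y)=\frac Q{(1-4u)^2}-6y(1+60u).
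\]
On the plane $L=0$, for $0<y<\frac12$, we have $x=y/(3-4y)$ and
\begin{equation}\label{fw}
f=\frac w{15}\left(1-\frac{18x^2(3+5x)}{5+40x-x^2}\right),\qquad\text{where}\quad
w=\frac{1-2x}{1+9x}=\frac{3-6y}{3+5y}.
\end{equation}
The bracket is positive and decreasing in $x$, and $d\ln w/dy=-11/(3-y-10y^2)\le-\frac{11}3$. Therefore
\begin{equation}\label{fbounds}
f\text{ is decreasing on }(0,\tfrac12),\qquad 15f(y)\le\min\{1-2y,\ e^{-11y/3}\}.
\end{equation}
We also record that $f(0.08)>0.049$ and $f(\frac19)>0.043$.

\begin{lem}\label{tangent}
There is a $\mu>0$ such that, along $\gamma_\mu$, we have $L\ge0$ for as long as $y$ has not vanished.
Moreover, at some time $s_1$ before any zero of $y$,
\[
L=0,\qquad 1-c=f(y),\qquad 0<y<\tfrac19.
\]
\end{lem}
\begin{proof}
Let $B$ be the set of $\mu\ge0$ for which $L<0$ at some point of $\gamma_\mu$ that precedes all zeros of
$y$. This set is open in $[0,\infty)$.

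On $\gamma_0$ we have $c=1$, and $K=\frac{33}2>0$ at $P$. So by \eqref{Lprime}, $L\ge0$ implies $L'<0$ on
the part of $\gamma_0$ near $P$. Since $L\to0$ as $s\to-\infty$, it follows that $L<0$ there. Thus $0\in B$.

For $\mu>0$, the expansion \eqref{expansion} gives $L=\frac\mu6e^{11s}+O(e^{22s})$. So $L>0$ near
$s=-\infty$, locally uniformly in $\mu>0$. If also $\mu\in B$, then $L$ has a first zero, at which $y>0$
and $L'\le0$. By \eqref{Lprime} and \eqref{fbounds}, at this zero
\begin{equation}\label{crossing}
1-c\le f(y)\le\tfrac1{15}(1-2y).
\end{equation}
This never happens on \eqref{round}, so $\mu_0\notin B$.

Let $\mu>0$ be the least number in $[0,\infty)\setminus B$, and let $\mu_j\uparrow\mu$. The first zeros
of $L$ along the $\gamma_{\mu_j}$ are bounded below. They are also bounded above, since $c\ge\frac{14}{15}$
there by \eqref{crossing}. Let $s_1$ be a limit point of these times. Along $\gamma_\mu$ we have
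$L(s_1)=0$, and $y\ge0$ on $(-\infty,s_1]$. In fact $y>0$ on this interval, because the zeros of $y$ are
simple and $(v,y)\neq(0,0)$. As $\mu\notin B$, the first assertion holds, and $L$ has a local minimum at
$s_1$.

The integral in \eqref{Lprime} is a smooth multiple of $L$. So at $s_1$, the conditions $L=L'=0$ and
$L''\ge0$ give $1-c=f(y)$ and $(1-c)'\ge(f(y))'$. Since $\gamma_\mu$ is tangent to the plane at $s_1$, we
may use \eqref{fw} to differentiate $f(y)$ there. As $x'<0$, we obtain
\[
2N>(1+c)N=(\ln(1-c))'\ge(\ln f(y))'\ge\Big(\ln\frac{1-2x}{1+9x}\Big)'=22y.
\]
This says that $(1-2y)(1-9y)>0$. Since $y=3v<\frac12$, we conclude that $y<\frac19$.
\end{proof}

\subsection{Approaching the cone solution}

\begin{prop}\label{verify}
The trajectory of Lemma \ref{tangent} satisfies Assumption \ref{ass}.
\end{prop}
\begin{proof}
Put
\[
n=\max\{14-15c,\,0\},\qquad \rho=\frac{8-n^2}{24},\qquad E=e^{2\sigma}=\frac{1-c}{1+c}.
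\]
Thus $\rho=\frac13$ for $c\ge\frac{14}{15}$, and $\rho$ falls to $\frac16$ as $c$ falls to $\frac45$. The
conditions $c\ge\frac45$ and $0\le v\le\rho y$ hold at $s_1$. Let $I=[s_1,s_2]$ be the longest interval
starting at $s_1$ on which they hold. On $I$ we have $y>0$ and $c\le1-f(\frac19)<0.957$.

\medskip\noindent\emph{Step 1: on $I$, we have $y\le\frac19$ and}
\begin{equation}\label{decay}
y\le10^{-5}E^{-5/2}.
\end{equation}
While $y\le\frac19$, we have $Q\ge\frac{88}9$ and $v\le\frac1{27}$. Hence $x/y\le\frac{27}{23}\rho$, and
minimising a quadratic in $n$ gives
\[
c-\frac xy\ge\frac{14-n}{15}-\frac{9(8-n^2)}{184}>0.519.
\]
So $(\ln y)'=-Q(c-x/y)<-5$. In particular, $y$ decreases and stays below $\frac19$. Moreover,
\[
(\ln y+9y^2+5\sigma)'=N\big((\ln y)'+5\big)<0,
\]
so $ye^{9y^2}E^{5/2}$ decreases. At $s_1$ we have $E=f/(2-f)\le\frac1{29}e^{-11y/3}$ by \eqref{fbounds}.
The initial value of this quantity is therefore at most
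\[
e^{1/9}\,29^{-5/2}\max_{y>0}\,ye^{-55y/6}=\frac{6\,e^{-8/9}}{55\cdot29^{5/2}}<10^{-5}.
\]

\medskip\noindent\emph{Step 2: on $I$, we have $L\le0.003$.}
By \eqref{decay}, $1-c\le2E\le0.02\,y^{-2/5}$. For $k>0$, the function $0.02\,y^{3/5}-ky$ has maximum
$0.008\,(0.012/k)^{3/2}$, attained at $y=(0.012/k)^{5/2}$. For $y\le0.08$ we take $k=0.049<f(y)$, and the
maximum is less than $0.00098$. For $y\ge0.08$ we take $k=0.043<f(y)$. The function is then decreasing,
and its value at $0.08$ is less than $0.00096$. In both cases
\[
y\big(1-c-f(y)\big)<0.00098.
\]
Now suppose that $L=0.003$ at some point of $I$. The interval $[v,y/3]$ has length $0.001$. For $u$ in it,
we have $u\ge0$ and $y\le\min\{3u+0.003,\frac19\}$, so
\[
K(u,y)\ge Q(1+8u)-(18u+0.018)-40u\ge Q-0.018\ge0.998\,Q.
\]
Then \eqref{Lprime} gives $L'\le Q(0.00098-0.000998)<0$. Since $L(s_1)=0$, the claim follows.

\medskip\noindent\emph{Step 3: at $s_2$, either $c=\frac45$ or $v=0$.}
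Let $r=v/y$. While $c>\frac{14}{15}$, the inequality $r\le\rho$ is the inequality $L\ge0$, which persists by
Lemma \ref{tangent}. So it suffices to show that $(r-\rho)'<0$ at any point of $I$ where $r=\rho$ and
$c\le\frac{14}{15}$. Since $c-x/y>0$ and $x/y\ge r(1+4v)$,
\[
r'=-2a+Qr\Big(c-\frac xy\Big)\le-2+10r(c-r)+v(2+60v-40r^2).
\]
Also $\rho'=-\frac54nS^2N$. Substituting $r=\rho$ and $c=(14-n)/15$, we obtain
\begin{equation}\label{rho}
(r-\rho)'\le-n\left(\frac{h(n)}{1440}-\frac{45}2S^2y^2\right)+\rho y\,(2+60v-40\rho^2),
\end{equation}
where
\[
h(n)=88-64n-32n^2+25n^3=(25n+40)(n-1.44)^2+5.056-0.64n.
\]
\begin{itemize}
\item Suppose $0\le n\le1$. Then $E\ge\frac1{29}$, so $y\le0.0453$ and $v\le0.0151$ by \eqref{decay}. Also
$h(n)\ge h(1)=17$ and $S^2\le\frac{56}{225}$. The first bracket in \eqref{rho} is at least
$0.0118-0.0115>0$. The last term is negative, because $2+60v<3<40(\frac7{24})^2\le40\rho^2$.
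\item Suppose $1\le n\le2$. Then $E\ge\frac1{14}$, so $y\le0.0074$ and $60v\le0.15$. Also $h(n)\ge3.776$
and $S^2\le0.36$. The first bracket is at least $0.0026-0.0005=0.0021$. The function
$\rho(2.15-40\rho^2)$ is decreasing for $\rho\ge\frac16$, so the last term is at most
$0.0074\cdot0.18<0.0014$.
\end{itemize}
In both cases the right side of \eqref{rho} is negative.

\medskip
If $c=\frac45$ at $s_2$, then $0\le v\le y/6$ there, and $y\le10^{-5}\cdot9^{5/2}=0.00243$ by Step 1. If
$v=0$ at $s_2$, then $y=L\le0.003$ by Step 2. In either case $\gamma_\mu(s_2)$ is the required point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{conditional} and \ref{verify}.
\end{proof}

\section{Concluding Remarks}
Estimates with a few digits suffice here because we never approximate the Einstein metric itself. We only
need one trajectory that rotates enough, which is an open condition, and Lemma \ref{tangent} supplies a
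candidate passing through an explicit curve. The argument accordingly gives less quantitative information
than the computer-assisted ones. It does not locate the initial data of the metric, as \cite{BH} does, and
we have not tried to recover the second metric on $S^{12}$, or those on $S^{11}$ and $S^{13}$, found in
\cite{Wang}.

\appendix

\section{Estimates Near the Cone Solution}\label{app}

\begin{lem}\label{pointwise}
The inequalities \eqref{estimates} hold at every point of $D$ off the cone solution at which \eqref{small} holds.
\end{lem}
\begin{proof}
Put $\ell_1=y-\frac52cv$ and $\ell_2=\frac52v-cy$. Then
\[
V=\ell_1^2+\tfrac{25}4S^2v^2=\ell_2^2+S^2y^2
=\tfrac{1-c}2\left(\tfrac52v+y\right)^2+\tfrac{1+c}2\left(\tfrac52v-y\right)^2.
\]
So \eqref{small} gives $|v|\le0.005$, $|y|\le0.0125$ and $V\le0.0075^2$. The same identities, together
with $v-cy=\frac25\ell_2-\frac35cy$, give
\begin{equation}\label{products}
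|\ell_1v|\le\frac V{5S},\qquad|\ell_2y|\le\frac V{2S},\qquad|\ell_1(v-cy)|\le\frac{3V}{5S},\qquad
\left|\tfrac{25}4v^2-y^2\right|\le\frac VS.
\end{equation}

\emph{The estimate for $V$.} Write \eqref{vsystem} as
\[
v_\sigma=-2(1+e_1)y,\qquad y_\sigma=10(1+e_2)(v-cy)+10e_3v,
\]
where
\[
e_1=-\frac{v+30v^2+18y^2}N,\qquad e_2=-\frac{19.8\,y^2}N,\qquad e_3=\frac Q{10N}\cdot\frac{4v}{1-4v}.
\]
We have $|e_1|\le0.009$, $|e_2|\le0.0031$ and $|e_3|\le0.0205$. Differentiating $V$ and using
\eqref{products},
\begin{align*}
V_\sigma&=-9cV+c\left(\tfrac{25}4v^2-y^2\right)-10e_1\ell_2y+20e_2\ell_1(v-cy)+20e_3\ell_1v\\
&\le-9cV+\big(|c|+5|e_1|+12|e_2|+4|e_3|\big)\frac VS.
\end{align*}
Finally, $5|e_1|+12|e_2|+4|e_3|\le0.1642<\frac16$.

\emph{The estimate for $\theta$.} Let $\Lambda=(v^2+y^2)\,\Theta(c,\theta)=2a_0y^2-10cvy+10b_0v^2$. By
\eqref{vsystem},
\[
N(v^2+y^2)(\theta_\sigma-\Theta)=2(a-a_0)y^2+10(vx-b_0v^2)-18y^2(\Lambda+vx-cvy).
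\]
Comparing coefficients shows that $\Lambda+vx-cvy\le\frac{11}5V$. Since
$2(1-a_0)-18\cdot\frac{11}5\cdot0.0075^2>0.0023$, the right side is at least
\[
(0.0023-2v-60v^2)\,y^2+10\left(\frac1{1-4v}-0.98\right)v^2.
\]
If $-0.005\le v\le0$, both coefficients are positive. If $0<v\le0.005$, the expression is at least
$0.0023y^2-0.029\,v|y|+0.2v^2$, which is non-negative because $0.029^2<4\cdot0.0023\cdot0.2$.
\end{proof}

\end{document}
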